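\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage{booktabs}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Subtraction-Free Bell Parameter and a Sharp Brightness Limit for Broadband Polarisation-Entangled SPDC Sources using Multi-Photon Coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to certify the polarisation entanglement of a broadband SPDC source at high flux without subtracting accidentals. Coincidences of $n$ photons per station define a two-qubit state whose CHSH parameter $S$ obeys Tsirelson's bound for every field and satisfies $S\le2$ for every separable field. For a lossy Poissonian source of Bell pairs, $S>2$ once the coincidences-to-accidentals ratio (CAR) reaches $1+7/n$. At any fixed brightness $S$ can be made to approach $2\sqrt2$ as $n$ grows, even for partially dephased pairs. Four-fold coincidences already lower the CAR threshold for $S>2$ from 5.83 to 3.05, and that for entanglement from 2 to $1+1/\sqrt2$. We also determine the exact limit of such measurements: analysing up to $n$ photons at one station, and any number at the other, certifies entanglement if and only if $\CAR>1+\Lambda/n$, where $\Lambda\le1$ is an explicit loss factor. The results are analytical and assume calibrated analysers and number-resolving detectors.
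\end{abstract}

\maketitle

\section{Introduction}

Sagnac sources based on spontaneous parametric down-conversion (SPDC) in waveguides deliver polarisation-entangled photons over tens of nanometres at telecom wavelengths~\cite{Vergyris,Iveson}. At high flux their measured entanglement is limited by accidental coincidences between photons from different pairs~\cite{Steinlechner,Mironowicz}. Iveson \emph{et al.}~\cite{Iveson} recently obtained a Clauser--Horne--Shimony--Holt (CHSH) parameter of $S=2.501$ across an unfiltered 67~nm spectrum. At their highest flux the raw value fell to 2.276, whereas accidental subtraction gave 2.845, above Tsirelson's bound of $2\sqrt2$~\cite{Tsirelson}. Subtraction and other post-processing are known to produce spurious violations~\cite{Thompson,Semenov}, so a bright source is left with one metric that degrades and another that cannot be trusted.

Criteria based on raw two-fold coincidences or intensity correlations~\cite{Eisenberg,Ryu} avoid this problem of trust. However, even for ideal pairs they require a coincidences-to-accidentals ratio (CAR) above 2 to show entanglement, and above $3+2\sqrt2\approx5.83$ to give $S>2$. For single-mode SPDC, entanglement survives arbitrary loss~\cite{Durkin} and is accessible to Stokes-variance witnesses~\cite{Simon,Stobinska}. The local uncertainty bound behind these witnesses fails for unrestricted multimode light, because two photons in a polarisation singlet have zero Stokes variances. Recent tests based on higher intensity moments assume a Gaussian state~\cite{Gondret,He}.

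Bell tests on many independent pairs have also been studied~\cite{Bancal,Poh,Patrick}. They have the advantage of not trusting the analysers, but the reported violations shrink as the number of pairs grows and tolerate little loss or noise. Entanglement purification can restore a violation~\cite{Bennett,Pan,Walther}, provided that the pairs can be addressed separately.

In this work, we use the multi-pair events themselves to certify entanglement, with one polarisation analyser per station and no spectral filtering. We construct a Bell parameter whose bounds hold for any source, and show that for broadband SPDC it can approach $2\sqrt2$ at any brightness. We then derive the exact CAR below which a given photon-number resolution fails. Both results cover deterministic photon separation and the 50:50 coupler of Ref.~\cite{Iveson}. Finally, we treat imperfect pairs and compare the resulting thresholds. We report no experiments or simulations, and all calculated values follow from the closed forms given below.

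\section{Detector and source characterisation}

\subsection{Detected polarisation state}
\label{sec:detection}

Alice and Bob count photons in fixed time gates behind calibrated achromatic analysers, using number-resolving detectors. Loss and timing jitter may be unknown and may depend on frequency and time, but not on polarisation or analyser setting. Setting-independent Poissonian dark counts are equivalent to added unpolarised photons. All of these effects are local operations and cannot create entanglement. In this subsection the source is arbitrary.

Consider the sector with $n$ detected photons at Alice and $m$ at Bob. Tracing out frequency and time leaves a positive operator $\varrho_{nm}$ on $n+m$ polarisation qubits, invariant under permutations within each station~\cite{Adamson}. Its trace is the probability of that sector. The family $\{\varrho_{nm}\}$ determines all counting statistics.

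If the field is separable between Alice and Bob, so is every $\varrho_{nm}$. Conversely, any normalised family of separable, locally permutation-invariant operators is produced by a separable field: one places the qubits in distinct spectral modes.

Let $N_\alpha$ and $N_\beta$ be the counts behind polarisers set to $\alpha$ and $\beta$, and write $(N)_n=N(N-1)\cdots(N-n+1)$. The coincidence moments, assumed finite, are
\begin{equation}
G_{nm}(\alpha,\beta)=\av{(N_\alpha)_n(N_\beta)_m}
=\bra{\alpha^{\otimes n}\beta^{\otimes m}}\hat G_{nm}\ket{\alpha^{\otimes n}\beta^{\otimes m}},
\qquad
\hat G_{nm}=\sum_{p\ge n,\,q\ge m}(p)_n(q)_m\Tr_{\rm rest}\varrho_{pq},
\label{eq:G}
\end{equation}
where $\Tr_{\rm rest}$ discards $p-n$ of Alice's qubits and $q-m$ of Bob's. Thus $\hat G_{nm}$ is positive, and it is separable whenever the field is. Monitoring both analyser outputs also gives $\bra{\alpha^{\otimes n}\beta^{\otimes m}}\varrho_{nm}\ket{\alpha^{\otimes n}\beta^{\otimes m}}$, the probability that exactly $n$ and $m$ photons are detected and all are transmitted.

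\subsection{Broadband SPDC statistics}

A 67~nm spectrum and a 600~ps gate~\cite{Iveson} contain about $5\times10^3$ modes. We therefore use the standard many-mode limit, in which each gate contains a Poissonian number of independent pairs~\cite{Bancal,Tsang}. Their mean number is $2\mu$, and each has the polarisation state $C/2$, where
\begin{equation}
C=\ket{HH}\bra{HH}+\ket{VV}\bra{VV}+v\big(\ket{HH}\bra{VV}+\ket{VV}\bra{HH}\big),\qquad 0<v\le1 .
\end{equation}
Ideal $\ket{\Phi^+}$ pairs have $v=1$. Smaller $v$ describes a Sagnac phase that varies across the spectrum.

We consider two geometries. With \emph{deterministic separation}, one photon of each pair travels to each station, and the two are detected with probabilities $\eta_A$ and $\eta_B$. With a \emph{coupler}, each photon is independently detected by Alice with probability $\eta_A$ or by Bob with probability $\eta_B$. We define
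\begin{equation}
\Lambda=(1-\eta_A)(1-\eta_B)\quad\text{(deterministic)},\qquad
\Lambda=(1-\eta_A-\eta_B)^2\quad\text{(coupler)},
\end{equation}
and assume $\eta_A,\eta_B,\Lambda>0$.

For $2\times2$ matrices $x$ and $y$, let $F(x,y)=\sum_{n,m}\Tr[\varrho_{nm}\,x^{\otimes n}\otimes y^{\otimes m}]$. Summing over the Poisson distribution gives
\begin{equation}
F(x,y)=\exp\{\mu\Tr[C(x'\otimes y')]-2\mu\}.
\label{eq:F}
\end{equation}
For deterministic separation, $x'=(1-\eta_A)I+\eta_Ax$ and $y'=(1-\eta_B)I+\eta_By$. For the coupler, $x'=y'=(1-\eta_A-\eta_B)I+\eta_Ax+\eta_By$. By Eq.~\eqref{eq:G}, $F(I+x,I+y)$ generates the operators $\hat G_{nm}/(n!\,m!)$. Both partial traces of $C$ equal $I$, so
\begin{equation}
\ln F(I+x,I+y)=a\Tr x+b\Tr y+t\Big(ab\Tr[C(x\otimes y)]+\tfrac{a^2}{2}\Tr[C(x\otimes x)]+\tfrac{b^2}{2}\Tr[C(y\otimes y)]\Big),
\label{eq:lnF}
\end{equation}
where the last two terms occur only for the coupler. The parameters are $(a,b,t)=(\mu\eta_A,\mu\eta_B,1/\mu)$ for deterministic separation and $(2\mu\eta_A,2\mu\eta_B,1/(2\mu))$ for the coupler. In both cases the CAR behind parallel $H$ polarisers is
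\begin{equation}
\CAR=\frac{G_{11}(H,H)}{ab}=1+t .
\end{equation}

Expanding the exponential gives a sum over the ways in which detected photons can belong to the same pair:
\begin{equation}
\hat G_{nm}=a^nb^m\,\Omega_{nm}(t),\qquad
\Omega_{nm}(t)=\sum_{M}t^{|M|}\prod_{e\in M}C_e .
\label{eq:Omega}
\end{equation}
Here $M$ runs over matchings, that is, sets of disjoint edges joining the $n+m$ qubits, and $C_e$ acts on the two ends of $e$. Deterministic separation allows only \emph{cross} edges between Alice and Bob. The coupler also allows \emph{local} edges within a station.

The expansion of Eq.~\eqref{eq:F} about $x=y=0$ has the same form as Eq.~\eqref{eq:lnF}, up to an additive constant. Its singles coefficients are $a(1-\eta_B)$ and $b(1-\eta_A)$, or $a\sqrt\Lambda$ and $b\sqrt\Lambda$ for the coupler, and its pair terms are unchanged. Hence
\begin{equation}
\varrho_{nm}\propto\Omega_{nm}(t/\Lambda).
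\label{eq:sector}
\end{equation}
Every result below for $\hat G_{nm}$ is therefore independent of loss, and also holds for $\varrho_{nm}$ with $t$ increased to $t/\Lambda$.

\subsection{Accidental subtraction}

In this model, subtraction returns $\hat G_{11}-\hat G_{10}\otimes\hat G_{01}=abt\,C$ at every brightness. Multi-pair emission alone therefore cannot explain a corrected value that rises from 2.50 to 2.845.

Without the model, subtraction certifies nothing. Suppose that in each gate a source independently emits, with probability $p<1$, the separable Werner state $\frac13\ket{\Phi^+}\bra{\Phi^+}+\frac16I$, and otherwise vacuum. Its subtracted operator is $p\,[\frac13\ket{\Phi^+}\bra{\Phi^+}+(\frac23-p)\frac I4]$, which gives $S_{\rm corr}=2\sqrt2/[3(1-p)]$. This mimics a perfect Bell state at $p=2/3$ and exceeds Tsirelson's bound for larger $p$.

\section{Polarisation entanglement}

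\subsection{Measurement scheme}

Choose two permutation-symmetric $n$-qubit vectors $u_0,u_1$ for Alice and two such $m$-qubit vectors $w_0,w_1$ for Bob. We call this choice a \emph{filter}, and define the unit-trace matrix
\begin{equation}
\sigma_{ij,kl}\propto\bra{u_iw_j}\hat G_{nm}\ket{u_kw_l}.
\label{eq:sigma}
\end{equation}
With Pauli operators $X$ and $Z$, let $T_z=\Tr[\sigma\,Z\otimes Z]$ and $T_x=\Tr[\sigma\,X\otimes X]$. The CHSH settings $Z,X$ for Alice and $\cos\theta\,Z\pm\sin\theta\,X$ for Bob give, at the best $\theta$,
\begin{equation}
S=2\sqrt{T_z^2+T_x^2}.
\label{eq:S}
\end{equation}

\emph{For every field and every filter with non-zero trace in Eq.~\eqref{eq:sigma}, $\sigma$ is a density matrix, so $S\le2\sqrt2$. For a separable field $\sigma$ is separable, so $S\le2$ and}
\begin{equation}
|\sigma_{00,11}|^2\le\sigma_{01,01}\,\sigma_{10,10},\qquad
|\sigma_{01,10}|^2\le\sigma_{00,00}\,\sigma_{11,11}.
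\label{eq:ppt}
\end{equation}
Indeed, $\sigma\propto(U\otimes W)^\dagger\hat G_{nm}(U\otimes W)$, where $U\ket i=u_i$ and $W\ket j=w_j$. This local map preserves both positivity and separability, and Eq.~\eqref{eq:ppt} expresses the positivity of two principal minors of the partial transpose~\cite{Peres}. The same holds with $\varrho_{nm}$ in place of $\hat G_{nm}$. A model of the source may guide the choice of filter, but plays no part in the validity of the test.

No physical filter is needed. For a polarisation basis $e_0,e_1$, set $\alpha=(e_0+re^{i\phi}e_1)/\sqrt{1+r^2}$. Then
\begin{equation}
(1+r^2)^n\,(\ket\alpha\bra\alpha)^{\otimes n}=\sum_{p,q=0}^nr^{p+q}e^{i(p-q)\phi}\ket{D_p}\bra{D_q},
\label{eq:tomo}
\end{equation}
where $D_p$ is the sum of all basis strings with $p$ factors $e_1$. A Fourier sum over $2n+1$ equally spaced phases selects $p-q$. Interpolation at $n+1$ positive values of $r$ then isolates each term. Every element in Eq.~\eqref{eq:sigma} is thus a finite linear combination of measured moments.

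This reconstruction follows Ref.~\cite{Schilling}. The use of local filters comes from hidden nonlocality~\cite{Popescu,Gisin}, and inferring a purified state without preparing it comes from virtual distillation~\cite{Huggins}.

\subsection{Multi-photon interference}

We use two filters. The \emph{circular filter} has $m=n$ and
\begin{equation}
u_0=w_1=R^{\otimes n},\qquad u_1=w_0=L^{\otimes n},
\end{equation}
where $R,L=(H\pm iV)/\sqrt2$. It is the collective analogue of the parity check used in purification~\cite{Bennett,Pan}, and for it Eq.~\eqref{eq:ppt} is a higher-order inequality of Hillery--Zubairy type~\cite{Hillery}. By Eq.~\eqref{eq:tomo} with $r=1$, it needs only two circular and $2n+1$ linear polariser settings per station.

For $v=1$ we have $C=(\ket{RL}+\ket{LR})(\bra{RL}+\bra{LR})$, which annihilates $\ket{RR}$ and $\ket{LL}$. Local edges therefore drop out, and both geometries give the same state. There are $k!\binom nk^2$ matchings with $k$ cross edges. Only the $n!$ perfect matchings contribute to the coherence, and only the empty matching contributes when all photons have the same handedness. In the basis $00,01,10,11$,
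\begin{equation}
\sigma\propto\begin{pmatrix}Z_n&0&0&n!\,t^n\\0&1&0&0\\0&0&1&0\\n!\,t^n&0&0&Z_n\end{pmatrix},
\qquad Z_n=\sum_{k=0}^nk!\binom nk^2t^k .
\label{eq:circ}
\end{equation}
This state is entangled exactly when $n!\,t^n>1$.

The \emph{W filter} has $u_0=H^{\otimes n}$ and $u_1=\lambda D_1$, where $D_1$ is the sum of the $n$ strings with a single $V$ and $\lambda>0$. Bob's vectors are defined likewise. It is related to purification by symmetrisation~\cite{Cirac}.

To evaluate it, draw a matching $M$ with probability proportional to $t^{|M|}$, and write $\av{\cdot}$ for the average. Let $K$ be the number of cross edges, and let $J_A$ and $J_B$ be the numbers of unmatched qubits at the two stations. Since $C$ annihilates $\ket{HV}$ and $\ket{VH}$, a $V$ photon contributes only if it is unmatched or matched to the other $V$ photon. For any $v$ this gives
\begin{equation}
\sigma\propto\begin{pmatrix}1&0&0&\lambda^2v\av K\\0&\lambda^2\av{J_B}&0&0\\0&0&\lambda^2\av{J_A}&0\\\lambda^2v\av K&0&0&\lambda^4\av{J_AJ_B+K+v^2K(K-1)}\end{pmatrix}.
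\label{eq:W}
\end{equation}
In the last entry, the three terms count two unmatched $V$ photons, a $VV$ pair that stays on its edge, and a $VV$ pair that moves to another cross edge.

Adding an edge between two unmatched qubits multiplies the weight of a matching by $t$. Counting matchings with one marked edge therefore gives
\begin{equation}
\av K=t\av{J_AJ_B},\qquad\text{and, for the coupler,}\qquad 2\av{|M|}=t\av{J(J-1)},
\label{eq:edge}
\end{equation}
where $J=J_A+J_B$. For the coupler, set $N=n+m$ and $j=\av J$. The distribution is invariant under all permutations of the $N$ qubits, and $2|M|=N-J$. Together with Jensen's inequality this yields
\begin{equation}
\av{J_A}=\frac{nj}N,\qquad\av{J_B}=\frac{mj}N,\qquad\av K=\frac{(N-j)\,nm}{N(N-1)},\qquad t\,j(j-1)\le N-j .
\label{eq:cpl}
\end{equation}

\subsection{CHSH inequality violation}

\emph{For ideal pairs in either geometry, the circular filter gives $S>2$ whenever $\CAR\ge1+7/n$.}

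From Eq.~\eqref{eq:circ}, $T_z=(Z_n-1)/(Z_n+1)$ and $T_x=n!\,t^n/(Z_n+1)$. Hence
\begin{equation}
S>2\iff(n!\,t^n)^2>4Z_n .
\label{eq:chsh}
\end{equation}
For $n=1$ this is the usual condition $t>2+2\sqrt2$, which holds for $t\ge7$. In general, $\binom nl\le n^l/l!$ gives
\begin{equation}
Z_n=n!\,t^n\sum_{l=0}^n\binom nl\frac{t^{-l}}{l!}\le n!\,t^n e^{2\sqrt{n/t}} .
\end{equation}
If $nt\ge7$ and $n\ge2$, Stirling's bound shows that
\begin{equation}
n!\,t^ne^{-2\sqrt{n/t}}\ge\sqrt{2\pi n}\,\big(7e^{-1-2/\sqrt7}\big)^n>\sqrt{2\pi n}\,(1.2)^n>4,
\end{equation}
which proves the claim.

For four-fold coincidences, Eq.~\eqref{eq:chsh} reads $t^4>1+4t+2t^2$, so the threshold is $\CAR\approx3.05$. As $t\propto1/\mu$, the source may be 2.36 times brighter than the two-fold test allows.

\emph{For any fixed $t>0$ and $v>0$, in either geometry, the W filter with $m=n$ and $\lambda^{-2}=v\av K$ gives}
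\begin{equation}
S=2\sqrt2-O(n^{-1/2}).
\label{eq:limit}
\end{equation}
Write $k=\av K$. The matrix in Eq.~\eqref{eq:W} now has coherence 1 and diagonal $(1,\epsilon,\epsilon,1+\zeta)$. By Eq.~\eqref{eq:edge},
\begin{equation}
\epsilon=\frac{\av{J_A}}{vk},\qquad
\zeta=\frac{1+1/t}{v^2k}+\frac{\av{K(K-1)}}{k^2}-1,
\end{equation}
and $\zeta\ge0$ by positivity. Since $T_z=(2+\zeta-2\epsilon)/(2+\zeta+2\epsilon)$ and $T_x=2/(2+\zeta+2\epsilon)$, it suffices to show that $\epsilon$ and $\zeta$ are $O(n^{-1/2})$.

For deterministic separation, $J_A=J_B=n-K$, so Eq.~\eqref{eq:edge} gives $\av{J_A}^2\le n/t$. Thus $k\ge n-\sqrt{n/t}$. Together with $\av{K(K-1)}\le nk$, this gives both estimates.

For the coupler, Eq.~\eqref{eq:cpl} gives $j\le1+\sqrt{2n/t}$ and $k=n/2+O(\sqrt n)$. Two uniformly chosen disjoint edges are both cross edges with probability $\frac n{2n-1}\cdot\frac{n-1}{2n-3}$. Since $|M|\le n$,
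\begin{equation}
\av{K(K-1)}\le\frac{n^2(n-1)^2}{(2n-1)(2n-3)}=\frac{n^2}4+O(n).
\end{equation}
Both estimates follow again, which proves Eq.~\eqref{eq:limit}.

The filter thus removes dephasing as well as accidentals. Accordingly, $S$ certifies entanglement of the multi-photon field, and should not be read as an estimate of the single-pair state.

\subsection{Brightness-dependent entanglement threshold}
\label{sec:threshold}

We now determine what any analysis of the counts can achieve, taking $v=1$.

\emph{In either geometry, if $nt\le1$ then $\Omega_{km}(t)$ is separable for all $k\le n$ and all $m$. If $nt>1$, then $\Omega_{nm}(t)$ is entangled for all sufficiently large $m$, and the W filter detects this.}

For the first statement, begin with one qubit at Alice, labelled 0, and $r$ qubits at Bob. Transposing Alice's qubit turns $C_{0i}$ into the swap operator. It therefore turns $I+\sum_iC_{0i}$ into $1+r/2+\boldsymbol\sigma\cdot\mathbf J$, where $\boldsymbol\sigma$ is Alice's Pauli vector and $\mathbf J$ is Bob's total spin.

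On an irreducible subspace of spin $s\le r/2$, the spin coherent states $\ket{\mathbf n}$ have spherical averages $\overline{\ket{\mathbf n}\bra{\mathbf n}}=I/(2s+1)$ and $\overline{\mathbf n\ket{\mathbf n}\bra{\mathbf n}}=\mathbf J/[(2s+1)(s+1)]$. Hence, on that subspace,
\begin{equation}
1+\frac r2+\boldsymbol\sigma\cdot\mathbf J=\Big(\frac r2-s\Big)I+(s+1)(2s+1)\,\overline{(I+\boldsymbol\sigma\cdot\mathbf n)\otimes\ket{\mathbf n}\bra{\mathbf n}} ,
\end{equation}
which is separable (compare Ref.~\cite{Schliemann}). Transposing back and mixing with the identity shows that
\begin{equation}
I+\tau\sum_{i=1}^rC_{0i}\quad\text{is separable for all $r$ and all }0\le\tau\le1 .
\label{eq:star}
\end{equation}

Now let Alice have $k$ qubits, with $1\le k\le n$. Assign each of Bob's $m$ qubits $i$ independently and uniformly to one of them, $f(i)$. For deterministic separation,
\begin{equation}
\Omega_{km}(t)=\mathbb E_f\bigotimes_{l=1}^k\Big(I+kt\sum_{i:\,f(i)=l}C_{li}\Big).
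\label{eq:random}
\end{equation}
To see this, note that a matching $M$ appears in the product, with weight $(kt)^{|M|}$, exactly when $f$ agrees with all of its edges. This has probability $k^{-|M|}$. The factors in Eq.~\eqref{eq:random} act on disjoint sets of qubits, and each is separable by Eq.~\eqref{eq:star} because $kt\le1$. The case $k=0$ is trivial.

For the coupler, group the terms of Eq.~\eqref{eq:Omega} by their local edges. Each group is a product of positive local operators and a deterministic-separation operator $\Omega_{k'm'}(t)$ with $k'\le n$. It is therefore separable too.

For the second statement, Eqs.~\eqref{eq:ppt} and \eqref{eq:W} show entanglement whenever $\av K^2>\av{J_A}\av{J_B}$. Suppose that this inequality fails. With deterministic separation, $J_A=n-K$ and $J_B=m-K$, so failure means $\av K\le k_0=nm/(n+m)$. Equation~\eqref{eq:edge} and Jensen's inequality then give
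\begin{equation}
k_0\ge\av K\ge t(n-k_0)(m-k_0)=tk_0^2 .
\end{equation}
With the coupler, put $g=\sqrt{nm}>1$. By Eq.~\eqref{eq:cpl}, failure means $j\ge j_0=Ng/(N-1+g)>1$, and so
\begin{equation}
t\le\frac{N-j_0}{j_0(j_0-1)}=\frac{N-1+g}{g(g-1)} .
\end{equation}
Entanglement is therefore detected whenever
\begin{equation}
t>\frac1n+\frac1m\quad\text{(deterministic)},\qquad
t>\frac{n+m-1+\sqrt{nm}}{nm-\sqrt{nm}}\quad\text{(coupler)}.
\end{equation}
Both bounds tend to $1/n$ as $m\to\infty$, which completes the proof.

It follows that some $\hat G_{km}$ with $k\le n$ is entangled if and only if $\CAR>1+1/n$. The sectors give a stronger operational statement. Suppose that Alice analyses the polarisation only in gates with at most $n$ detected photons, while all photon numbers and all of Bob's outcomes are kept. \emph{These data exclude every separable source if and only if}
\begin{equation}
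\CAR>1+\frac\Lambda n .
\label{eq:main}
\end{equation}
If Eq.~\eqref{eq:main} holds, Eq.~\eqref{eq:sector} shows that the W filter detects entanglement in some $\varrho_{nm}$. If it fails, every $\varrho_{km}$ with $k\le n$ is separable. We then replace each remaining $\varrho_{km}$ by $2^{-k}I\otimes\Tr_A\varrho_{km}$. By Sec.~\ref{sec:detection} the new family comes from a separable field, and it reproduces all of the data.

The four-fold case can also be settled exactly. \emph{In either geometry, $\hat G_{22}$ is entangled if and only if $\CAR>1+1/\sqrt2$.} Sufficiency follows from Eq.~\eqref{eq:circ}, and separability for $t\le1/2$ was shown above, so let $1/2\le t\le1/\sqrt2$.

Terms of $\Omega_{22}$ containing a local edge are products across the two stations. The remainder is block diagonal in the local singlet and triplet subspaces, and any block involving a singlet is also a product. On the triplet--triplet block, the partial transpose is $I+t(2+2\mathbf J_A\cdot\mathbf J_B)+2t^2E$, where $E$ exchanges the two spin-1 systems. In terms of the projectors $\Pi_s$ onto total spin $s$, this equals
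\begin{equation}
(1-2t^2)\,I+(4t+4t^2)\,\Pi_2+(4t^2-2t)\,\Pi_0 .
\label{eq:22}
\end{equation}
Averaging the product states $\ket{1,1}\ket{1,1}$ and $\ket{1,0}\ket{1,0}$ over joint rotations shows that $\Pi_2$ and $\Pi_0+\frac25\Pi_2$ are separable. In the stated range of $t$, Eq.~\eqref{eq:22} is a non-negative combination of these two operators and $I$. The circular filter therefore attains the exact threshold for $\hat G_{22}$.

\section{Imperfect pair states}

Giving up subtraction loses no entanglement that subtracted tomography would correctly have found in a deterministically separated Poissonian source. \emph{For such a source with any entangled two-qubit pair state, any brightness, any non-zero efficiencies and any independent Poissonian backgrounds, some filtered $\hat G_{nn}$ violates Eq.~\eqref{eq:ppt}.}

In this setting $\ln F(I+x,I+y)=\Tr Ax+\Tr By+\Tr[P(x\otimes y)]$, where $A$ and $B$ describe the singles and $P$ is proportional to the pair state. An entangled two-qubit state has a non-positive partial transpose~\cite{Peres,Horodecki}. The Schmidt decomposition of a negative eigenvector, with Bob's vectors conjugated, supplies bases $e_i$ and $f_j$ in which
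\begin{equation}
|P_{01,10}|^2>P_{00,00}\,P_{11,11}.
\label{eq:minor}
\end{equation}
Take $u_i=e_i^{\otimes n}$ and $w_j=f_j^{\otimes n}$. The matching expansion gives $\bra{u_iw_j}\hat G_{nn}\ket{u_kw_l}=n!\,p_n(P_{ij,kl},A_{ik}B_{jl})$, where
\begin{equation}
p_n(c,d)=\sum_{h=0}^n\binom nh\frac{c^{n-h}d^h}{h!},\qquad
\sum_{n\ge0}p_n(c,d)z^n=\frac{e^{dz/(1-cz)}}{1-cz}.
\end{equation}
The generating function is singular only at $z=1/c$, and is entire if $c=0$. Hence $\limsup_n|p_n(c,d)|^{1/n}=|c|$ for every $d$. The singles thus have no effect on the exponential growth rates, and Eq.~\eqref{eq:minor} implies a violation for infinitely many $n$.

Dephased pairs benefit already at four-fold order, including in the coupler geometry. With $f_\pm=(1\pm v)/2$, the operator $C$ is $f_+$ times the outer product of $\ket{RL}+\ket{LR}$, plus $f_-$ times that of $\ket{RR}+\ket{LL}$. Summing over the six single edges and three perfect matchings, the circular filter gives
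\begin{align}
Q_1&=1+(4f_++2f_-)t+(2f_+^2+f_-^2)t^2,& Q_2&=1+6f_-t+3f_-^2t^2,\nonumber\\
T_z&=\frac{Q_1-Q_2}{Q_1+Q_2},& T_x&=\frac{(2f_+^2+4f_-^2)t^2}{Q_1+Q_2}.
\label{eq:deph}
\end{align}
Here $Q_1$ is the weight of each of $00$ and $11$, and $Q_2$ that of each of $01$ and $10$. The corresponding two-fold value is $S=2\sqrt{1+v^2}\,t/(t+2)$.

Table~\ref{tab:S} evaluates these expressions. The choice $v=3/4$ matches the low-flux $S=2.50$ of Ref.~\cite{Iveson} and nearly matches its concurrence of 0.76. It is an illustration rather than a fit, since it does not reproduce the reported diagonal-basis visibilities. At the flux where the two-fold value has fallen to 2.27, the four-fold value is 2.52. At low flux it reaches 2.75 over the full spectrum. Table~\ref{tab:comparison} compares the thresholds for ideal pairs.

\begin{table}[h]
\centering
\caption{Calculated Bell parameter in the coupler geometry. Four-fold values use Eq.~\eqref{eq:deph}. The CAR is defined behind parallel $H$ polarisers.}
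\label{tab:S}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{\textbf{Ideal pairs}}&\multicolumn{2}{c}{\textbf{Dephased pairs, $v=3/4$}}\\
\textbf{CAR}&Two-fold&Four-fold&Two-fold&Four-fold\\
\midrule
5&1.89&2.31&1.67&1.94\\
9&2.26&2.53&2.00&2.25\\
21&2.57&2.70&2.27&2.52\\
$\to\infty$&2.83&2.83&2.50&2.75\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[h]
\centering
\caption{Comparison of CAR thresholds for an ideal broadband source, using loss-independent coincidence moments.}
\label{tab:comparison}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lccc}
\toprule
\textbf{Method}&\textbf{Valid for any field}&\textbf{Entanglement}&\textbf{$S>2$}\\
\midrule
Accidental subtraction&No&--&--\\
Raw two-fold~\cite{Iveson,Eisenberg,Ryu}&Yes&2&5.83\\
This work, four-fold&Yes&1.71\textsuperscript{a}&3.05\\
This work, six-fold&Yes&1.55&2.39\\
This work, $2n$-fold&Yes&$1+(n!)^{-1/n}$&$\le1+7/n$\\
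This work, order $n$ at Alice and any order at Bob&Yes&$1+1/n$\textsuperscript{a}&--\\
\bottomrule
\end{tabular}

\vspace{3pt}
{\footnotesize\textsuperscript{a} Exact separability threshold of the corresponding moment operators.}
\end{table}

\section{Conclusion}

We have replaced the accidental-corrected Bell parameter by one that respects the quantum and separable bounds for every field. For broadband SPDC it exceeds 2 at any brightness and loss once the coincidence order is high enough, and it can approach $2\sqrt2$. The photon-number resolution needed to certify entanglement is given exactly by $n(\CAR-1)>\Lambda$.

The method has practical limits. It trusts the analysers, so it is not a device-independent Bell test, and it does not by itself deliver purified pairs. Detector saturation and dead time lie outside its assumptions. High-order events are also rare under loss, so the large-$n$ results describe limits of principle. Four-fold events are within reach: for ideal pairs with a true coincidence rate $r$ and gate length $\tau$, Eq.~\eqref{eq:Omega} gives a rate of at least $r^2\tau/2$ behind parallel linear polarisers. This is 3~Hz for $r=100$~kHz and $\tau=600$~ps. The exact threshold for equal orders $n=m\ge3$ remains open.

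\end{document}
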